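\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title[Sharp Glasner theorem for points of prime order]{A sharp Glasner theorem for points of prime order on high-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glasner proved that every infinite subset of the circle has arbitrarily dense integer dilates. Alon and Peres showed that $\epsilon^{-2-o(1)}$ points already guarantee an $\epsilon$-dense dilate, and this exponent is optimal. For integer matrices acting on $\bT^d$ the optimal exponent is unknown, and the published bounds place it between $d+1$ and $4d$. We solve this problem for sets of points of prime order in every dimension $d \geq 8$. The largest such set without an $\epsilon$-dense image has cardinality asymptotic to $(2\epsilon)^{-d-1}/((d+1)\log(1/\epsilon))$, and we determine it up to a power-saving error. We also show that the exponent drops to $d+O(d^{-1}\log d)$, close to the volume bound $d$, once the orders at most $1/(2\epsilon)$ are excluded. The problem for arbitrary subsets of $\bT^d$ is not resolved here.
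\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\bT=\bR/\bZ$. In 1979 Glasner \cite{Glasner} discovered that the integer dilates of any infinite subset of $\bT$ come arbitrarily close to filling the circle. Berend-Peres \cite{BP} proved that a sufficiently large finite set has an $\epsilon$-dense dilate, and that the number of points required is at least of order $\epsilon^{-2}$. The exponent was then determined by Alon-Peres using a second moment argument.

\begin{thm}[Alon-Peres \cite{AP}]
Fix $\delta>0$. If $\epsilon>0$ is small enough, then every subset of $\bT$ with more than $\epsilon^{-2-\delta}$ points has an $\epsilon$-dense integer dilate.
\end{thm}

In higher dimensions, integer matrices take the place of dilations. For $x\in\bT^d$, we write $\|x\|$ for the $\ell^\infty$ distance from a lift of $x$ to $\bZ^d$.

\begin{mydef}
A set $Z\subset\bT^d$ is \textit{$\epsilon$-dense} if for each $x\in\bT^d$ there is $z\in Z$ with $\|x-z\|<\epsilon$. A set $Y\subset\bT^d$ is \textit{$\epsilon$-bad} if there is no $A\in M_{d\times d}(\bZ)$ for which $AY$ is $\epsilon$-dense.
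\end{mydef}

Kelly-L\^e \cite{KL} bounded the cardinality of an $\epsilon$-bad set by $O_d(\epsilon^{-3d^2})$. Dong \cite{Dong} lowered the exponent to $4d+\delta$ for each $\delta>0$, using only matrices from $\operatorname{SL}_d(\bZ)$. This is the best published bound that we know of. In the other direction, the obstruction found by Berend-Peres on the circle persists in all dimensions.

\begin{eg}[Points of small order]\label{eg: small order}
Suppose that every point of $Y\subset\bT^d$ has order at most $1/(2\epsilon)$. The same then holds for $AY$, so no point of $AY$ has its first coordinate in the interval $(0,2\epsilon)$. Hence $Y$ is $\epsilon$-bad. The number of points of order at most $1/(2\epsilon)$ is comparable to $\epsilon^{-d-1}$, and keeping only those of prime order loses just a factor comparable to $\log(1/\epsilon)$.
\end{eg}

The optimal form of the Alon-Peres theorem in dimension $d$ thus depends on the following question.

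\begin{question}\label{question: exponent}
Does the largest $\epsilon$-bad subset of $\bT^d$ have $\epsilon^{-d-1+o(1)}$ points?
\end{question}

\subsection{The sharp bound for points of prime order}

Our main result answers Question~\ref{question: exponent} for rational points with prime denominators when $d\geq8$, and it gives the leading constant as well as the exponent. The primes may vary from point to point and may be arbitrarily large. For $d\geq2$, put
\begin{equation}\label{eq: kappa}
\kappa_d=\min_{j\in\{1,\ldots,d-1\}}\left(d+\frac{j}{d-1}\right)\left(1+2^{-j}\right).
\end{equation}
Taking $j=\lceil2\log_2d\rceil$ for large $d$ shows that $\kappa_d=d+O(d^{-1}\log d)$. From now on $0<\epsilon<\frac14$, and the letter $p$ always denotes a prime.

\begin{mainthm}\label{thm: threshold}
Let $d\geq8$ and let $k_d(\epsilon)$ be the largest cardinality of an $\epsilon$-bad subset of $\bT^d$ consisting of points of prime order. Then $\kappa_d<d+1$ and
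$$k_d(\epsilon)=\sum_{p\leq1/(2\epsilon)}(p^d-1)+O_d\left(\epsilon^{-\kappa_d}\log\frac1\epsilon\right).$$
In particular, as $\epsilon\to0$ we have
$$k_d(\epsilon)\sim\frac{(2\epsilon)^{-d-1}}{(d+1)\log(1/\epsilon)}.$$
\end{mainthm}

This follows from a structural statement: a bad set has relatively few points of prime order other than those in Example~\ref{eg: small order}.

\begin{mainthm}\label{thm: large primes}
For each $d\geq3$ there is a constant $C=C(d)$ with the following property. If $Y\subset\bT^d$ consists of points whose orders are primes greater than $1/(2\epsilon)$ and
$$|Y|\geq C\epsilon^{-\kappa_d}\log\frac1\epsilon,$$
then $AY$ is $\epsilon$-dense for some $A\in M_{d\times d}(\bZ)$.
\end{mainthm}

An $\epsilon$-dense set has at least $(2\epsilon)^{-d}$ points, so the exponent in Theorem~\ref{thm: large primes} is within $O(d^{-1}\log d)$ of the best possible.

\begin{proof}[Proof of Theorem~\ref{thm: threshold} using Theorem~\ref{thm: large primes}]
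The choice $j=d-3$ in (\ref{eq: kappa}) gives
$$\kappa_d\leq d+1-\frac{2}{d-1}+\frac{d^2-3}{(d-1)2^{d-3}}.$$
This is less than $d+1$, because $d^2-3<2^{d-2}$ for $d\geq8$.

The torus has exactly $p^d-1$ points of order $p$. By Example~\ref{eg: small order}, the sum in the statement is therefore a lower bound for $k_d(\epsilon)$. Subsets of $\epsilon$-bad sets are $\epsilon$-bad, so by Theorem~\ref{thm: large primes} an $\epsilon$-bad set has fewer than $C\epsilon^{-\kappa_d}\log(1/\epsilon)$ points of prime order greater than $1/(2\epsilon)$. This proves the first formula. The second follows from the prime number theorem in the form $\sum_{p\leq x}p^d\sim x^{d+1}/((d+1)\log x)$.
\end{proof}

\subsection{Points with a common prime denominator}

Write $\bT^d[n]=\frac1n\bZ^d/\bZ^d$. We identify $\bT^d[p]$ with $\bF_p^d$, on which an integer matrix acts through its reduction modulo $p$. Reductions modulo different primes can be chosen independently, which helps when $Y$ involves many primes. The main work thus concerns a single prime, for which we need a bound that is uniform in $p$.

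\begin{mainthm}\label{thm: one prime}
For each $d\geq2$ there is a constant $C_1=C_1(d)\geq1$ such that, for every prime $p$ and every $Y\subset\bT^d[p]$ with $|Y|\geq C_1\epsilon^{-\kappa_d}$, some $A\in M_{d\times d}(\bZ)$ makes $AY$ $\epsilon$-dense.
\end{mainthm}

As in \cite{AP}, we start with a second moment estimate. Applied directly, it needs about $\epsilon^{-2d}$ points to rule out every empty box of side $\epsilon$. We use it only to show that a thickened linear image of $Y$ covers most of an auxiliary space $\bF_p^m$. The thickening takes place in just $d-j$ directions. Each of the remaining $j$ directions is then spent on a random translation, which essentially squares the uncovered proportion.

This way of trading dimensions for squarings is due to Rogers \cite{Rogers}, who introduced it to construct lattice coverings. A similar squaring appears in the analysis of linear hashing by Alon-Dietzfelbinger-Miltersen-Petrank-Tardos \cite{ADMPT}. To return from $\bF_p^m$ to the torus, we apply Mahler's transference theorem to the lattice of relations among the $d$ directions.

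We stress that our results do not answer Question~\ref{question: exponent} for arbitrary sets, nor for points of prime order when $2\leq d\leq7$. Primality is used both in the second moment estimates and in the independence between different orders.

\section{Tools}

In the rest of the paper, $f\ll g$ and $g\gg f$ mean that $f\leq Cg$ for a constant $C$ depending only on $d$. The \textit{density} of a subset $E$ of a finite set $V$ is $|E|/|V|$.

\begin{thm}[Mahler, see Theorem VI in Chapter VIII of \cite{Cassels}]\label{thm: Mahler}
Let $\lambda_1\leq\cdots\leq\lambda_d$ be the successive minima of a lattice in $\bR^d$ with respect to a norm. Let $\lambda_1^*\leq\cdots\leq\lambda_d^*$ be those of the dual lattice with respect to the dual norm. Then $\lambda_1\lambda_d^*\leq d!$.
\end{thm}

We will apply it in the following form.

\begin{lemma}\label{lemma: transference}
Let $\Lambda\subset\bR^d$ be a lattice, let $|\cdot|$ be a norm and let $R>0$. Suppose that $|x|>R$ for all non-zero $x\in\Lambda$. Then there is an invertible linear map $W:\bR^d\to\bR^d$ such that $W\Lambda\subset\bZ^d$ and
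$$\|Wx\|_\infty\leq\frac{d!}{R}|x|\quad\text{for all }x\in\bR^d.$$
\end{lemma}

\begin{proof}
By Theorem~\ref{thm: Mahler}, the dual lattice contains $d$ linearly independent vectors of dual norm at most $d!/R$. Take them as the rows of $W$.
\end{proof}

The next lemma is the squaring argument of \cite{Rogers} and \cite{ADMPT}.

\begin{lemma}[Squaring lemma]\label{lemma: squaring}
Let $V$ be a finite abelian group and suppose that the complement of $E\subset V$ has density at most $\beta$. Let $u_1,\ldots,u_j\in V$ be independent and uniformly distributed. With probability at least $\frac34$, the complement of
$$E+\{0,u_1\}+\cdots+\{0,u_j\}$$
has density at most $(4j\beta)^{2^j}$.
\end{lemma}

\begin{proof}
Let $H_0=V\setminus E$ and $H_i=H_{i-1}\cap(H_{i-1}+u_i)$, so that $H_j$ is the complement in question. Let $\beta_i$ be the density of $H_i$. Conditionally on $u_1,\ldots,u_{i-1}$, the mean of $\beta_i$ is $\beta_{i-1}^2$. By Markov's inequality, $\beta_i>4j\beta_{i-1}^2$ has probability at most $1/(4j)$. Thus, with probability at least $\frac34$, we have $4j\beta_i\leq(4j\beta_{i-1})^2$ for all $1\leq i\leq j$. Iterating this inequality gives the claim.
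\end{proof}

Finally, we need a count of lattice points in the plane. For $c\in\bF_p^\times$, let
$$\Gamma_c=\{(a,b)\in\bZ^2~|~b\equiv ca \pmod p\},$$
and let $h(c)$ be the least $\ell^\infty$ norm of a non-zero vector of $\Gamma_c$.

\begin{lemma}\label{lemma: planar count}
For $c\in\bF_p^\times$ and $\ell\geq1$ we have
\begin{equation}\label{eq: planar count}
\left|\Gamma_c\cap[-\ell,\ell]^2\right|\ll\max\left\{1,\frac{\ell}{h(c)},\frac{\ell^2}{p}\right\}.
\end{equation}
Moreover, if $d\geq3$ then $\sum_{c\in\bF_p^\times}h(c)^{-d}\ll1$.
\end{lemma}

\begin{proof}
The lattice $\Gamma_c$ has covolume $p$, so $h=h(c)\leq\sqrt p$ by Minkowski's theorem. Choose $v_c\in\Gamma_c$ with $\|v_c\|_\infty=h$. This vector is primitive in $\Gamma_c$, so the lattice lies on lines parallel to $v_c$ with spacing $p/\|v_c\|_2$. The square meets $\ll1+\ell h/p$ of these lines and contains at most $1+2\ell/h$ lattice points from each. Multiplying these bounds and using $\ell h/p\leq\ell/h$ gives (\ref{eq: planar count}).

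Since $0<h<p$, the first coordinate of $v_c$ is non-zero modulo $p$. Hence $v_c$ determines $c$, and
$$\sum_{c\in\bF_p^\times}h(c)^{-d}\leq\sum_{v\in\bZ^2\setminus\{0\}}\|v\|_\infty^{-d}.$$
The last series converges for $d\geq3$.
\end{proof}

\section{Proof in the case of a common prime denominator}

Fix $j\in\{1,\ldots,d-1\}$ attaining the minimum in (\ref{eq: kappa}), and put
$$s=d-j,\qquad R=\frac{3\cdot d!}{\epsilon},\qquad D=4(3R)^d.$$
We will work in $\bF_p^m$ and thicken by an $s$-dimensional box of side $\ell$, which has density $1/Q$ for $Q=p^m\ell^{-s}$. The argument requires $Q\geq D$. The following lemma shows that $Q$ can be kept close to this value whatever the size of $p$.

\begin{lemma}[Choice of parameters]\label{lemma: parameters}
Suppose that $p^d\geq D$. Then there are integers $m$ and $\ell$, with $s\leq m\leq d$ and $1\leq\ell<p/R$, such that $Q=p^m\ell^{-s}$ satisfies
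$$D\leq Q\ll\epsilon^{-d-j/(d-1)}.$$
\end{lemma}

\begin{proof}
The hypothesis implies $p\geq3R$. Hence the largest integer $\ell_0<p/R$ satisfies $\ell_0\geq p/(2R)\geq1$. Let $m$ be the least integer such that $m\geq s$ and $p^m\geq D$, and note that $m\leq d$. Let $\ell$ be the largest integer in $[1,\ell_0]$ with $p^m\ell^{-s}\geq D$.

\textbf{Case 1:} $\ell<\ell_0$. Here $p^m(\ell+1)^{-s}<D$, so $Q<2^sD\ll\epsilon^{-d}$.

\textbf{Case 2:} $\ell=\ell_0$. Here $D\leq Q\leq(2R)^sp^{m-s}$. As $(2R)^s<D$, this forces $m>s$, and the minimality of $m$ gives $p^{m-1}<D$. Furthermore,
$$\frac{m-s}{m-1}=1-\frac{s-1}{m-1}\leq1-\frac{s-1}{d-1}=\frac{j}{d-1}.$$
It follows that
\[Q\leq(2R)^sD^{j/(d-1)}\ll\epsilon^{-s-dj/(d-1)}=\epsilon^{-d-j/(d-1)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: one prime}]
Regard $Y$ as a subset of $\bF_p^d$. If $C_1$ is large enough then $p^d\geq|Y|\geq D$, so Lemma~\ref{lemma: parameters} provides $m$, $\ell$ and $Q$. By the choice of $j$ we have $Q^{1+2^{-j}}\ll\epsilon^{-\kappa_d}$. After enlarging $C_1$, we may therefore assume that
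\begin{equation}\label{eq: Y large}
|Y|>4j\,Q^{1+2^{-j}}.
\end{equation}
Let $V=\bF_p^m$ and
$$U=\{0,\ldots,\ell-1\}^s\times\{0\}^{m-s}\subset V,$$
so that $U$ has density $1/Q$.

\textbf{Step 1: Covering most of $V$.} Choose a linear map $L:\bF_p^d\to V$ and a vector $t\in V$ independently and uniformly. The points $Ly+t$, for $y\in Y$, are uniformly distributed and pairwise independent. For fixed $v\in V$, the number of $y\in Y$ with $Ly+t\in v-U$ thus has mean $|Y|/Q$ and variance at most $|Y|/Q$. Chebyshev's inequality gives
$$\bP(v\notin LY+t+U)\leq Q/|Y|.$$
Now average over $v$, and note that translation by $t$ does not affect density. We may therefore fix $L$ such that the complement of $E=LY+U$ has density at most $Q/|Y|$.

\textbf{Step 2: Choosing the other $j$ directions.} Let $u_1,\ldots,u_j\in V$ be independent and uniformly distributed. Define a homomorphism $\pi:\bZ^d\to V$ by
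$$\pi(x)=(x_1,\ldots,x_s,0,\ldots,0)+\sum_{i=1}^jx_{s+i}u_i,$$
and a norm on $\bR^d$ by
$$|x|=\max\left\{\frac{|x_1|}{\ell},\ldots,\frac{|x_s|}{\ell},|x_{s+1}|,\ldots,|x_d|\right\}.$$
We claim that each of the following properties fails with probability at most $\frac14$.
\begin{enumerate}
\item[(a)] The complement of $E'=E+\{0,u_1\}+\cdots+\{0,u_j\}$ has density less than $1/Q$.
\item[(b)] The map $\pi$ is surjective.
\item[(c)] Every non-zero $x\in\ker\pi$ satisfies $|x|>R$.
\end{enumerate}

For (a) we use Lemma~\ref{lemma: squaring}, noting that $(4jQ/|Y|)^{2^j}<1/Q$ by (\ref{eq: Y large}).

Property (b) is automatic if $m=s$. Otherwise, it fails only if the projections of $u_1,\ldots,u_j$ to the last $m-s$ coordinates lie in a common linear hyperplane of $\bF_p^{m-s}$. Since $m-s\leq j$ and $p\geq3R>5$, this has probability at most
$$\frac{p^{m-s}-1}{p-1}\,p^{-j}\leq\frac1{p-1}\leq\frac14.$$

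For (c), consider a non-zero $x\in\bZ^d$ with $|x|\leq R$. All of its coordinates have absolute value at most $R\ell<p$. If its last $j$ coordinates vanish, then $\pi(x)\neq0$. If not, one of them is invertible modulo $p$, and $\pi(x)$ is uniformly distributed in $V$. The number of vectors $x$ to consider is at most
$$(2R\ell+1)^s(2R+1)^j\leq(3R)^d\ell^s.$$
Hence (c) fails with probability at most $(3R)^d\ell^sp^{-m}=(3R)^d/Q\leq\frac14$.

This proves the claim, and we fix $u_1,\ldots,u_j$ satisfying (a), (b) and (c). By (a), each of the sets $v-U$ meets $E'$, so $V=E'+U$. Every element of $U+U+\{0,u_1\}+\cdots+\{0,u_j\}$ equals $\pi(b)$ for some $b\in\bZ^d$ with $|b|\leq2$. Consequently,
\begin{equation}\label{eq: covering}
V=LY+\{\pi(b)~|~b\in\bZ^d,\ |b|\leq2\}.
\end{equation}

\textbf{Step 3: Returning to the torus.} By (c), we can apply Lemma~\ref{lemma: transference} to the lattice $\Lambda=\ker\pi$. This gives an invertible linear map $W$ with
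$$W\Lambda\subset\bZ^d\quad\text{and}\quad\|Wx\|_\infty\leq\frac{\epsilon}{3}|x|\quad\text{for all }x\in\bR^d.$$
Together with (b), the inclusion shows that
$$\Phi(\pi(x))=Wx+\bZ^d\qquad(x\in\bZ^d)$$
is a well-defined homomorphism $\Phi:V\to\bT^d$. Since $pV=0$, its values lie in $\bT^d[p]$. Thus $\Phi\circ L$ is an endomorphism of $\bT^d[p]$, and so it is induced by some $A\in M_{d\times d}(\bZ)$.

It remains to check that $AY$ is $\epsilon$-dense. Let $z\in\bT^d$. As $W$ is invertible, $z=Wx+\bZ^d$ for some $x\in\bR^d$. Round $x$ to a point $x'\in\bZ^d$ with $|x-x'|\leq\frac12$. By (\ref{eq: covering}), there are $y\in Y$ and $b\in\bZ^d$ with $|b|\leq2$ and $Ly=\pi(x'-b)$. Then $Ay=W(x'-b)+\bZ^d$, and
\[\|z-Ay\|\leq\|W(x-x'+b)\|_\infty\leq\frac{\epsilon}{3}\cdot\frac52<\epsilon.\qedhere\]
\end{proof}

\section{Proof in the case of varying prime denominators}

To combine several primes, we need a lower bound for the probability that a random linear image of a set meets a given box. A random translation is no longer available, since all the primes must aim at the same target. Proportional vectors therefore have dependent images. Lemma~\ref{lemma: planar count} shows that this dependence costs only a constant factor when $d\geq3$.

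\begin{prop}\label{prop: hitting}
Let $d\geq3$. Let $B=I_1\times\cdots\times I_d\subset\bF_p^d$, where each $I_i$ consists of $\ell\geq1$ consecutive residues, and suppose that $0\notin B$. Let $Y\subset\bF_p^d\setminus\{0\}$ be non-empty and let $A$ be uniformly distributed in $M_{d\times d}(\bF_p)$. Then
$$\bP(AY\cap B\neq\emptyset)\gg\min\left\{1,|Y|(\ell/p)^d\right\}.$$
\end{prop}

\begin{proof}
Let $X$ be the number of $y\in Y$ with $Ay\in B$, and let $\mu=\bE X=|Y|(\ell/p)^d$. By the Cauchy-Schwarz inequality, $\bP(X>0)\geq\mu^2/\bE X^2$. It is thus enough to prove that
\begin{equation}\label{eq: second moment}
\bE X^2=\sum_{y,y'\in Y}\bP(Ay\in B\text{ and }Ay'\in B)\ll\mu+\mu^2.
\end{equation}

If $y$ and $y'$ are linearly independent, then $Ay$ and $Ay'$ are independent. Such pairs contribute at most $\mu^2$. Every other pair has $y'=cy$ for some $c\in\bF_p^\times$, and it contributes
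$$p^{-d}\prod_{i=1}^dr_i(c),\quad\text{where}\quad r_i(c)=|\{a\in I_i~|~ca\in I_i\}|.$$

Suppose that $a_0$ is counted by $r_i(c)$. For each $a$ counted by $r_i(c)$, the pair $(a-a_0,ca-ca_0)$ has a lift in $\Gamma_c\cap[-\ell,\ell]^2$, and different values of $a$ give different lifts. So every $r_i(c)$ obeys the bound in (\ref{eq: planar count}).

As $0\notin B$, we may relabel the coordinates so that $0\notin I_1$. Each ordered pair of elements of $I_1$ then has a unique ratio in $\bF_p^\times$, whence
$$\sum_{c\in\bF_p^\times}r_1(c)=\ell^2.$$
Considering which of the three terms attains the maximum in (\ref{eq: planar count}), we obtain
$$\prod_{i=1}^dr_i(c)\ll r_1(c)+\left(\frac{\ell}{h(c)}\right)^d+\left(\frac{\ell^2}{p}\right)^d.$$
For fixed $y$, at most $|Y|$ values of $c$ satisfy $cy\in Y$. We sum first over these $c$, using the second part of Lemma~\ref{lemma: planar count}, and then over $y$. The total contribution of the proportional pairs is
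$$\ll|Y|p^{-d}\left(\ell^2+\ell^d+|Y|\frac{\ell^{2d}}{p^d}\right)\ll\mu+\mu^2.$$
This establishes (\ref{eq: second moment}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: large primes}]
By passing to a subset, we may assume that $Y$ is finite. Let $Y_p$ be the set of points of $Y$ of order $p$, and put $K=C_1\epsilon^{-\kappa_d}$. If $|Y_p|\geq K$ for some $p$, then Theorem~\ref{thm: one prime} finishes the proof. So suppose that $|Y_p|<K$ for all $p$.

Let $p_0$ be the smallest order occurring in $Y$, and let $\mathcal P$ be the set of the other orders that occur. Choose matrices $A_p\in M_{d\times d}(\bF_p)$, for $p\in\mathcal P$, independently and uniformly. By the Chinese remainder theorem, there is $A\in M_{d\times d}(\bZ)$ with
$$A\equiv0\pmod{p_0}\quad\text{and}\quad A\equiv A_p\pmod p\quad\text{for all }p\in\mathcal P.$$
The first congruence ensures that $0\in AY$.

Put $\delta=\epsilon-\epsilon^2$ and $n=\lceil\epsilon^{-2}\rceil$. Every point of $\bT^d$ is at distance less than $\epsilon^2$ from $\bT^d[n]$. It therefore suffices to show that, with positive probability, $AY$ meets all of the closed boxes
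$$B_z=\{x\in\bT^d~|~\|x-z\|\leq\delta\},\qquad z\in\bT^d[n].$$
This is automatic for the boxes containing $0$, so fix $z$ with $0\notin B_z$.

Each $p\in\mathcal P$ satisfies $p\geq p_0+1>1/(2\epsilon)+1$, and hence
$$2\delta p>(1-\epsilon)(1+2\epsilon)\geq1.$$
It follows that $B_z\cap\bT^d[p]$ contains a product of $d$ sets of $\ell$ consecutive residues, where
$$\ell=\lfloor2\delta p\rfloor\geq\delta p\geq\frac{\epsilon p}{2}.$$
By Proposition~\ref{prop: hitting}, there is $c_1=c_1(d)>0$ such that
$$\bP(AY_p\cap B_z\neq\emptyset)\geq c_1\min\{1,\epsilon^d|Y_p|\}\geq c_1\frac{|Y_p|}{K}.$$
The last inequality uses $|Y_p|<K$ and $K\geq\epsilon^{-d}$. These events are independent as $p$ ranges over $\mathcal P$, so
$$\bP(AY\cap B_z=\emptyset)\leq\exp\left(-\frac{c_1}{K}\sum_{p\in\mathcal P}|Y_p|\right)\leq\exp\left(-c_1\left(\frac{|Y|}{K}-1\right)\right).$$
By hypothesis, $|Y|/K\geq(C/C_1)\log(1/\epsilon)$. If $C$ is large enough in terms of $d$, this probability is less than $n^{-d}$. A union bound over the $n^d$ points $z$ completes the proof.
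\end{proof}

\end{document}
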